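\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,mathrsfs,amssymb,amsmath,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

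\title[Sharp Green's function estimates for Dirac operators]{Sharp Green's function estimates for magnetic Dirac operators and the zigzag anomaly in bulk-edge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the resolvent kernel of a half-plane Dirac operator with bounded magnetic field and bounded potential, uniformly over all constant local boundary conditions, zigzag included. The exponential rate and the powers of the energy and of the boundary parameter are optimal. As an application we compute the edge conductance of a zigzag edge in a periodic potential. It differs from the Chern number by an explicit boundary integral, which need not be an integer. We also bound the kernel when the boundary parameter is a measurable function that stays away from the zigzag values.
\end{abstract}

\maketitle
\tableofcontents

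\section{Motivation and main results}

For a magnetic Dirac operator on a half-plane, bulk-edge correspondence equates the conductance of the edge states with the Chern number of a bulk projection. Cornean, Moscolari and S{\o}rensen \cite{CMS} proved it for the infinite mass boundary condition, by a method from \cite{CMT} that rests on pointwise bounds for the Green's function. Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer \cite{BCLRS} obtained such bounds for every constant non-zigzag condition and every bounded potential, and deduced the correspondence for periodic potentials. Their constants diverge in the zigzag limit, and they leave that case open. Without a potential, they had shown in \cite{BCLRS24} that the two invariants can differ by one at a zigzag edge.

The dependence of edge invariants on the boundary condition is also studied in \cite{GL,KS,Bal1}. In \cite{Bal1}, non-elliptic conditions are allowed when the operator is invariant along the edge and its edge spectrum leaves the gap at large momenta. Non-elliptic magnetic interface problems are treated in \cite{Bal2}, away from the flat-band energies. To our knowledge, neither Green's function bounds nor a formula for the conductance were available for a zigzag edge with a potential that varies along it. We provide both, and we determine the optimal form of the estimate of \cite{BCLRS}.

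\subsection{Main results}
Let $\R^2_+=\{x\in\R^2:x_2>0\}$. We take $\A\in C^1(\R^2,\R^2)$ with bounded field $B=\partial_1A_2-\partial_2A_1$, and $W=W^*\in L^\infty(\R^2_+,\C^{2\times2})$. With the Pauli matrices $\sigma=(\sigma_1,\sigma_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, we consider
\[
\D_\gamma=\sigma\cdot(-i\nabla-\A)+W,\qquad
\D^0_\gamma=-i\sigma\cdot\nabla=\begin{pmatrix}0&-2i\partial\\-2i\bar\partial&0\end{pmatrix},
\]
with the boundary condition $\psi_2=\gamma\psi_1$, where $\gamma\in\R\cup\{\infty\}$.

For $\gamma\notin\{0,\infty\}$, the domain of $\D_\gamma^0$ consists of the $H^1$ spinors satisfying this condition. The values $0$ and $\infty$ are the zigzag cases. For $\gamma=0$ the domain is given by $\psi_2\in H^1_0$ and $\psi_1,\bar\partial\psi_1\in L^2$, and for $\gamma=\infty$ by $\psi_1\in H^1_0$ and $\psi_2,\partial\psi_2\in L^2$. The domain of $\D_\gamma$ consists of the $\psi\in L^2$ such that $\sigma\cdot(-i\nabla-\A)\psi\in L^2$ and $\chi\psi\in\Dom\D_\gamma^0$ for all $\chi\in C_c^\infty(\R^2)$. This operator is self-adjoint (Lemma \ref{lem.sa}). For $\A=(-bx_2,0)$ and $0<\gamma<\infty$ it is the operator of \cite{BCLRS}.

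The bulk operator is $\mathrm D=\sigma\cdot(-i\nabla-\A)+W^\infty$ on $\R^2$, where $W^\infty$ is bounded, Hermitian and equal to $W$ on $\{x_2>1\}$.

\begin{notation}
We fix an upper bound $M$ for the sup norms of $B$, $W$ and $W^\infty$. Unless stated otherwise, constants depend only on $M$. We write $z=u+iv$, $\jp z=(1+|z|^2)^{1/2}$, $x^*=(x_1,-x_2)$, and
\[
r=|x-x'|,\qquad \rho=|x^*-x'|\geq\max(r,x_2+x_2'),\qquad U(x,\ell)=\{y\in\R^2_+:|y-x|<\ell\}.
\]
The distance to the zigzag cases and the associated weight are
\[
\nu=\min(|\gamma|,|\gamma|^{-1})\in[0,1],\qquad w_z(x)=1+\frac1{\nu+\jp z\,x_2}\,.
\]
Scalar products are antilinear in the first argument.
\end{notation}

\begin{theorem}\label{thm.main}
Let $\gamma\in\R\cup\{\infty\}$ and $z\in\C\setminus\R$.

\noindent{\rm(i)} The operator $(\D_\gamma-z)^{-1}$ has an integral kernel $G(x,x';z)$, jointly continuous for $x\neq x'$.

\noindent{\rm(ii)} With a constant $C$ depending only on $M$,
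\begin{equation}\label{eq.main}
|G(x,x';z)|\leq C\left(\frac1r+\frac1{\rho\,(\nu+\jp z\rho)}+\frac{\jp z\,w_z(x)\,w_z(x')}{\min(1,|v|)}\right)e^{-|v|r}.
\end{equation}
In particular, for non-zigzag conditions,
\begin{equation}\label{eq.nonzz}
|G(x,x';z)|\leq C\left(\frac1{\nu r}+\frac{\jp z}{\nu^2\min(1,|v|)}\right)e^{-|v|r}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem.compare}
For constant $B$, $0<\gamma<\infty$ and $c\in(0,1)$, Theorem 1.1 of the arXiv version of \cite{BCLRS} states the bound $C_{\gamma,c}\jp u^6\min(1,|v|)^{-1}r^{-1}e^{-c|v|r}$. Theorem \ref{thm.main} allows zigzag conditions and variable fields, reaches $c=1$, and lowers the power of $\jp u$ from $6$ to $1$. Indeed, \eqref{eq.nonzz} implies
\begin{equation}\label{eq.compare}
|G(x,x';z)|\leq\frac{C}{(1-c)\,\nu^2}\,\frac{\jp u}{\min(1,|v|)^2}\,\frac{e^{-c|v|r}}r\,,
\end{equation}
where the square on $\min(1,|v|)$ can be dropped if $r\leq1$.

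At large distances the square cannot be dropped, by Proposition \ref{prop.sharp}(iii) below. The statement in \cite{BCLRS} therefore needs this correction. Its proof bounds a remainder by $|v|^{-1}e^{-c|v|r}$, and inserting the factor $1/r$ costs one more power of $|v|$. The applications in \cite{BCLRS} only use polynomial bounds in $1/|v|$ and are not affected.
\end{remark}

The next proposition gives the sense in which \eqref{eq.main} is optimal.

\begin{proposition}\label{prop.sharp}
{\rm(i)} Let $\A=0$ and $W=0$. The rate $|v|$ in \eqref{eq.main} cannot be multiplied by a factor larger than $1$. For fixed $z$ and $x_1-x_1'=x_2+x_2'\to0$, one has $|G_{11}|\sim(2\pi\gamma\rho)^{-1}$ if $0<\gamma\leq1$, and $|G_{11}|\sim(\pi|z|\rho^2)^{-1}$ if $\gamma=0$.

\noindent{\rm(ii)} Let $\A=0$ and $W=0$. There are $c,\gamma_0>0$ such that $|G(x,x';u+i)|\geq c\,u\,\gamma^{-2}$ for $0<\gamma\leq\gamma_0$, $u\geq\gamma^{-2}$, $x=(\gamma,\gamma/u)$ and $x'=(0,\gamma/u)$.

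\noindent{\rm(iii)} Let $\A=(-bx_2,0)$ with $b>0$. There are $W=W^*\in L^\infty$, $c>0$ and $v_n\downarrow0$ such that, for every $\gamma$ and $n$,
\[
\sup\big\{|G(x,x';iv_n)|:\ |x-x'|\geq c/v_n\big\}\geq c/v_n .
\]
\end{proposition}

The bounds for smooth functions of the operator in \cite[Theorem 1.4]{BCLRS} also have a uniform version.

\begin{theorem}\label{thm.F}
Let $F\in\mathscr S(\R)$ and $m\geq1$. The operators $F(\D_\gamma)$ and $F(\mathrm D)$ have jointly continuous kernels. There is $C_m$, depending only on $m$, $F$ and $M$, such that for all $\gamma\in\R\cup\{\infty\}$ and $x,x'\in\R^2_+$:

\noindent{\rm(i)} $|F(\D_\gamma)(x,x')|\leq C_m\,w_0(x)w_0(x')\jp{x-x'}^{-m}$;

\noindent{\rm(ii)} $|F(\D_\gamma)(x,x)-F(\mathrm D)(x,x)|\leq C_m\,w_0(x)^2\jp{x_2}^{-m}$.

\noindent Moreover, $F(\D_\gamma)(x,x')\to F(\D_0)(x,x')$ as $\gamma\downarrow0$.
\end{theorem}

Away from the zigzag values, the boundary parameter needs no regularity.

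\begin{theorem}\label{thm.rough}
Let $0<\nu\leq1$ and let $\gamma:\R\to[\nu,\nu^{-1}]$ be measurable. The condition $\psi_2(x_1,0)=\gamma(x_1)\psi_1(x_1,0)$ has a self-adjoint realization, defined in Section \ref{sec.rough}. Its resolvent kernel is continuous for $x\neq x'$, and
\[
|G(x,x';z)|\leq C_{\nu,M}\big(r^{-1}+\jp z^2|v|^{-1}\big)e^{-|v|r}.
\]
\end{theorem}

We do not know whether the power $\jp z^2$ is optimal here.

\subsection{The bulk-edge correspondence for the zigzag cases}\label{sec.bec}
Let $\A=(-bx_2,0)$ with $b\neq0$. Assume that $W^\infty$ is $\Z^2$-periodic and that $W$ is $1$-periodic in $x_1$. Let $\Delta=[e_1,e_2]\cup[e_3,e_4]$, with $e_1<e_2<e_3<e_4$, be disjoint from the spectrum of $\mathrm D$. Choose $F\in C_c^\infty(\R,[0,1])$ equal to $1$ on $[e_2,e_3]$ and to $0$ outside $(e_1,e_4)$. Then $\Pi=F(\mathrm D)$ is a projection. Its Chern number $\mathrm{Ch}(\Pi)$ is normalized so that one Landau level gives $\sign b$. The current density and the edge conductance are
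\begin{equation}\label{eq.cond}
j_\gamma(x)=\tr_{\C^2}\big(\sigma_1F'(\D_\gamma)(x,x)\big),\qquad
\mathcal I_\gamma=-2\pi\int_{[0,1]\times\R_+}j_\gamma(x)\dd x .
\end{equation}
The correspondence of \cite[Section 1.2]{BCLRS}, which follows \cite{CMS}, states that
\begin{equation}\label{eq.known}
\mathcal I_\gamma=\mathrm{Ch}(\Pi)\qquad\text{if }0<\gamma<\infty\text{ and }W=W^\infty\text{ on }\R^2_+ .
\end{equation}

At a zigzag edge the local density of states can grow like $x_2^{-2}$, so the proof of \eqref{eq.known} does not apply. We show that the current density is nevertheless integrable, and we compute the part of the current that is lost into the boundary as $\gamma\downarrow0$.

\begin{theorem}\label{thm.bec}
Let $V=W_{11}$ if $\gamma=0$, and $V=W_{22}$ if $\gamma=\infty$.

\noindent{\rm(i)} Assume that there are $\alpha\in(0,\frac12]$, a measurable function $E$ and $L\in L^1(0,1)$ such that, for almost every $a\in(0,1)$,
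\begin{equation}\label{eq.holder}
|V(y)-E(a)|\leq L(a)\,|y-(a,0)|^\alpha\qquad\text{for a.e. }y\in\R^2_+ .
\end{equation}
Then the integral in \eqref{eq.cond} converges absolutely and, respectively,
\begin{equation}\label{eq.anomaly}
\mathcal I_0=\mathrm{Ch}(\Pi)-\int_0^1F(E(a))\dd a,\qquad
\mathcal I_\infty=\mathrm{Ch}(\Pi)+\int_0^1F(E(a))\dd a .
\end{equation}

\noindent{\rm(ii)} Assume instead that, on some strip $\{0<x_2<h\}$, the function $V$ takes its values in a compact interval $J$ disjoint from $\Delta$. Then the same conclusions hold, with $F(E(a))$ replaced by the constant value $F|_J\in\{0,1\}$.
\end{theorem}

\begin{remark}
Condition \eqref{eq.holder} holds with $E(a)=V(a,0)$ if $V$ is H\"older continuous near the edge. It also allows jumps across finitely many smooth curves per period, transversal to the edge. The other entries of $W$ are only assumed bounded.

If $0\notin\Delta$, part (ii) applies to every sufficiently small periodic $W\in L^\infty$, so the anomaly of \cite{BCLRS24} is stable. When $E$ enters the gaps, the conductance need not be quantized. For instance, $W^\infty=0$ and $W=E\,\1_{\{x_2<1\}}$ with a constant $E$ give $\mathcal I_0=\mathrm{Ch}(\Pi)-F(E)$.
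\end{remark}

\subsection{Structure of the paper}
Section \ref{sec.free} estimates the free kernel at all complex energies, uniformly in $\gamma$. Section \ref{sec.general} proves a local inequality at the scale $(\jp z w_z)^{-1}$ and deduces Theorems \ref{thm.main} and \ref{thm.rough}. This inequality replaces the iterated resolvent identities of \cite{BCLRS}, which produce the factor $\jp u^6$. Sections \ref{sec.functions}, \ref{sec.current} and \ref{sec.sharp} prove Theorem \ref{thm.F}, Theorem \ref{thm.bec} and Proposition \ref{prop.sharp}. Three standard lemmas are proved in the appendix. By the symmetries in Lemma \ref{lem.sa}, we assume $0\leq\gamma\leq1$, so that $\nu=\gamma$, unless stated otherwise.

\section{The resolvent kernel for \texorpdfstring{$W=0$ and $\A=0$}{W=0 and A=0}}\label{sec.free}

\subsection{The resolvent kernel of the fiber operator}
After a Fourier transform in $x_1$, the operator $\D^0_\gamma$ acts as $\xi\sigma_1-i\sigma_2\partial_2$. Put
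\[
\kappa=\sqrt{\xi^2-z^2}\quad(\Re\kappa>0),\qquad p=\xi+\kappa,\qquad\text{so that}\quad \xi-\kappa=z^2/p .
\]
We shall use
\begin{equation}\label{eq.lower}
\Re\kappa\geq\max(|v|,|\xi|-|u|),\qquad |z-\gamma p|\geq|v|/3 .
\end{equation}
The first bound follows from $2(\Re\kappa)^2=|\xi^2-z^2|+\xi^2-u^2+v^2$. The second is clear if $|p|\leq|z|/2$. Otherwise it follows from $(z-\gamma p)(1-\gamma z/p)=(1+\gamma^2)z-2\gamma\xi$.

On the whole line, the resolvent kernel of the fiber is
\[
\frac{e^{-\kappa|x_2-x_2'|}}{2\kappa}\begin{pmatrix}z&\xi+\kappa\sign(x_2-x_2')\\ \xi-\kappa\sign(x_2-x_2')&z\end{pmatrix}.
\]
At $x_2=0$ it equals $(2\kappa)^{-1}e^{-\kappa x_2'}(z,p)^\top(1,z/p)$. The decaying solution of the homogeneous equation is $e^{-\kappa x_2}(p,z)^\top$. The vector $(z,p)^\top+\lambda(p,z)^\top$ satisfies the boundary condition exactly when $\lambda=(\gamma z-p)/(z-\gamma p)$.

Hence the kernel of $(\D_\gamma^0-z)^{-1}$ is $G^0=G^{\rm b}+G^{\rm e}$, where $G^{\rm b}$ is the whole-plane kernel and
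\begin{equation}\label{eq.Ge}
G^{\rm e}(x,x';z)=\frac1{4\pi}\int_\R e^{i\xi S-\kappa T}\,\frac{\gamma z-p}{z-\gamma p}\begin{pmatrix}p&z\\z&z^2/p\end{pmatrix}\frac{\mathrm d\xi}\kappa ,
\end{equation}
with $S=x_1-x_1'$ and $T=x_2+x_2'$.

\subsection{The resolvent kernel on the half-plane}

\begin{proposition}\label{prop.free}
The following bounds hold with an absolute constant $C$.

\noindent{\rm(i)} If $|z|\geq1$ and $v\neq0$, then $|G^0(x,x';z)|\leq C\,w_z(x')\big(r^{-1}+\jp z\,w_z(x)\big)$.

\noindent{\rm(ii)} If $0<|v|\leq1$ and $\rho\leq3$, then, with $P=C\jp z|v|^{-2}$,
\[
|G^0_{11}|\leq P\Big(\frac1r+\frac1{\rho(\gamma+\rho)}\Big),\qquad |G^0_{12}|+|G^0_{21}|\leq\frac Pr,\qquad |G_{22}^0|\leq P\Big(\frac1{\sqrt r}+\frac\gamma\rho\Big).
\]
\end{proposition}

\begin{proof}
By taking adjoints we may assume $v>0$. We have $G^{\rm b}=(2\pi)^{-1}(-i\sigma\cdot\nabla+z)K_0(-izr)$. For $\Re\zeta>0$, the modified Bessel functions satisfy $|K_0(\zeta)|\leq C|\zeta|^{-1/2}$ and $|K_1(\zeta)|\leq C(1+|\zeta|^{-1})$. So the diagonal entries of $G^{\rm b}$ are at most $C(|z|/r)^{1/2}$, and the others are at most $C(|z|+r^{-1})$.

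For $G^{\rm e}$ we start from the substitution used in \cite[Proposition 2.4]{BCLRS}, but we bend the contour and let it cross the pole. Write $S=\rho\sin\theta$ and $T=\rho\cos\theta$ with $|\theta|<\pi/2$. For $z=iv$, the substitution $\xi=v\sinh t$ gives
\begin{equation}\label{eq.contour}
G^{\rm e}=\frac z{4\pi}\int_\R e^{iz\rho\cosh(t-i\theta)}\,\frac{\gamma-\omega}{1-\gamma\omega}\begin{pmatrix}\omega&1\\1&\omega^{-1}\end{pmatrix}\mathrm dt,\qquad\omega=-ie^t .
\end{equation}
Let $|\beta|\in\{\pi/6,\pi/3\}$ with $|\theta+\beta-\pi/2|\geq\pi/12$. Let $\Gamma$ consist of the rays $\R_-+i(\theta-\beta)$ and $\R_++i(\theta+\beta)$ and the vertical segment joining them. When $\R$ is deformed into $\Gamma$, the only pole that can be met is $t=\ln(1/\gamma)+i\pi/2$, for $0<\gamma<1$. It is crossed exactly when $\theta+\beta>\pi/2$. Thus $G^{\rm e}=G^\Gamma+G^{\rm res}$, where $G^\Gamma$ is the integral over $\Gamma$, and
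\begin{equation}\label{eq.res}
G^{\rm res}=\frac{iz(1-\gamma^2)}{2\gamma^2}\begin{pmatrix}1&\gamma\\\gamma&\gamma^2\end{pmatrix}\exp\Big(\frac z{2\gamma}\big(i(1+\gamma^2)S-(1-\gamma^2)T\big)\Big)
\end{equation}
if the pole is crossed, while $G^{\rm res}=0$ otherwise. For real $a$ and $\vartheta$,
\[
\Re\big(iz\cosh(a+i\vartheta)\big)=-v\cosh a\cos\vartheta-u\sinh a\sin\vartheta .
\]
The decomposition therefore extends analytically to the sector $v>0$, $v\cos\beta+u\sin\beta>0$. Given $z$, we choose $\beta$ as above with $u\beta\geq0$. The exponential in \eqref{eq.contour} is then at most $1$ on the segment, and at most $e^{-|z|\rho|\sinh a|/2}$ on the rays, where $a=\Re t$.

On the left ray and on the segment we have $|\omega|\leq1$. There, considering $\gamma\leq\frac12$ and $\gamma\geq\frac12$ separately,
\[
\Big|\frac{\gamma-\omega}{1-\gamma\omega}\Big|\leq\min\big(1,2(\gamma+|\omega|)\big).
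\]
On the right ray, $\omega$ makes an angle of at least $\pi/12$ with $\R_+$, so this quotient is at most $C\min(e^a,\gamma^{-1})$. For $\lambda>0$ and $n=0,1,2$, the integrals $\int_0^\infty e^{na-\lambda\sinh a}\dd a$ are bounded by $C\lambda^{-1/2}$, $C\lambda^{-1}$ and $C(\lambda^{-1}+\lambda^{-2})$, respectively. We obtain
\begin{equation}\label{eq.GGamma}
\begin{gathered}
|G_{11}^\Gamma|\leq C\Big(|z|+\frac1\rho+\frac1{\rho(\gamma+|z|\rho)}\Big),\qquad |G^\Gamma_{12}|=|G^\Gamma_{21}|\leq C\Big(|z|+\frac1\rho\Big),\\
|G^\Gamma_{22}|\leq C\Big(|z|+\frac{|z|^{1/2}}{\rho^{1/2}}+\frac\gamma\rho\Big).
\end{gathered}
\end{equation}

If the pole is crossed, then $u\geq0$ and $S\geq\rho/2$. For $\gamma\geq\frac12$ this gives $|G^{\rm res}|\leq C|z|$. For $\gamma\leq\frac12$, put $X=v\rho+uT\geq\max(v\rho,|z|T)$. The exponential in \eqref{eq.res} is at most $e^{-X/(4\gamma)}$, so
\[
|G^{\rm res}_{11}|\leq\frac{C|z|}{(\gamma+X)^2},\qquad|G_{12}^{\rm res}|=|G_{21}^{\rm res}|\leq\frac{C|z|}{\gamma+X},\qquad|G_{22}^{\rm res}|\leq|z| .
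\]
Adding the three contributions gives (i), using $X\geq|z|T$, and (ii), using $X\geq v\rho$.
\end{proof}

\section{The resolvent kernel for general \texorpdfstring{$W$ and $\A$}{W and A}}\label{sec.general}

We fix $z$ and write $\Lambda=\jp z$, $w=w_z$ and $R(z)=(\D_\gamma-z)^{-1}$. As in \cite{CMS,BCLRS}, we use the local gauge $\varphi_x(y)=\int_0^1\A(x+t(y-x))\cdot(y-x)\dd t$, which satisfies
\begin{equation}\label{eq.gauge}
|\A(y)-\nabla\varphi_x(y)|\leq\tfrac12\|B\|_\infty|y-x| .
\end{equation}

\subsection{A local inequality}
To each $x\in\R^2_+$ we attach the numbers
\[
(\ell,\tau)=\begin{cases}\big(\min(x_2/2,\Lambda^{-1}),\,1\big)&\text{if }\Lambda x_2\geq\gamma,\\ (\Lambda^{-1},\,\gamma)&\text{if }\Lambda x_2<\gamma,\end{cases}\qquad s=\delta\tau\ell ,
\]
where $\delta\in(0,1)$ will be fixed in terms of $M$. In both cases,
\begin{equation}\label{eq.scales}
\tfrac12\Lambda w(x)\leq\frac\delta s\leq4\Lambda w(x),\qquad \frac1\tau\leq2w(x),\qquad w\leq2w(x)\ \text{ on }U(x,\ell).
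\end{equation}
Define
\[
k_s(y)=|y|^{-1}(1+|y|/s)^{-2},\qquad q_s(y)=s^{-2}(1+|y|/s)^{-3}.
\]
Let $\mathsf K$ and $\mathsf Q$ be the integral operators on $\R^2_+$ with kernels
\[
\mathsf K(y,y')=k_s(y-y')+\tau^{-1}k_s(y^*-y'),\qquad\mathsf Q(y,y')=q_s(y-y').
\]
Finally, put $K_x=\mathsf K(x,\cdot)\1_{U(x,\ell)}$ and $Q_x=\mathsf Q(x,\cdot)\1_{U(x,\ell)}$.

\begin{lemma}[Local inequality]\label{lem.local}
There are $\delta$ and $C$ such that, if $\psi\in\Dom\D_\gamma$ and $f=(\D_\gamma-z)\psi$ belongs to $L^4(U(x,\ell))$, then $\psi$ is continuous near $x$ and
\begin{equation}\label{eq.local}
|\psi(x)|\leq C\int K_x|f|+C\int Q_x|\psi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq\chi\leq1$ be smooth, supported in $\{|y-x|<\ell\}$ and equal to $1$ for $|y-x|\leq\ell/2$, with $|\nabla\chi|\leq C/\ell$. Put $\phi=\chi e^{-i\varphi_x}\psi$ and $g=-i\sigma\cdot\nabla\phi$. Then $\phi\in H^1$ and $\phi_2=\tau\phi_1$ on the edge. Indeed, either $\tau=\gamma>0$, or $\phi$ vanishes near the edge. By \eqref{eq.gauge},
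\begin{equation}\label{eq.g}
|g|\leq\chi|f|+|\nabla\chi||\psi|+C\Lambda|\phi| .
\end{equation}
Hence $g\in L^4$ by the Sobolev embedding.

\smallskip\noindent\textbf{Step 1: a weighted Cauchy formula.}
Let $\Psi(y)=\tau\phi_1(y)$ for $y_2>0$ and $\Psi(y)=\phi_2(y^*)$ for $y_2<0$. Then $\Psi\in H^1(\R^2)$ has compact support. Moreover, $2|\bar\partial\Psi(y)|$ equals $\tau|g_2(y)|$ for $y_2>0$ and $|g_1(y^*)|$ for $y_2<0$. As the Cauchy transform of a compactly supported $L^4$ function, $\Psi$ is bounded and continuous.

Identify $\R^2$ with $\C$. Let $\vartheta$ be smooth, equal to $0$ for $|\eta|\leq\frac14$ and to $1$ for $|\eta|\geq\frac12$. For $\pm\Im\zeta>0$, put $\zeta'=\zeta\pm is$ and
\[
m(\eta)=\vartheta\Big(\frac{\eta-\zeta'}s\Big)\Big(\frac{\zeta-\zeta'}{\eta-\zeta'}\Big)^2 .
\]
Then $m(\zeta)=1$ and $|m(\eta)|\leq C(1+|\eta-\zeta|/s)^{-2}$. The function $\bar\partial m$ is $O(1/s)$ and supported in $\{|\eta-\zeta'|\leq s/2\}$, which lies in the same half-plane as $\zeta$. The Cauchy--Pompeiu formula \cite{Ve} reads
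\[
\Psi(\zeta)=\frac1\pi\int_{\R^2}\frac{m\,\bar\partial\Psi+\Psi\,\bar\partial m}{\zeta-\eta}\dd\eta .
\]
We use it at $\zeta=y$, where we divide by $\tau$, and at $\zeta=y^*$. With an absolute constant, this gives
\begin{equation}\label{eq.step1}
|\phi|\leq C\,\mathsf Q|\phi|+C\,\mathsf K|g|\qquad\text{on }\R^2_+ .
\end{equation}

\smallskip\noindent\textbf{Step 2: absorption.}
We have $\|k_s\|_1=Cs$, $k_s*k_s\leq Cs\,k_s$ and $k_s*q_s\leq Cs\,q_s$. To see this, scale to $s=1$ and note that, in the convolution at $y$, one of the two arguments has modulus at least $|y|/2$. For $k_1*q_1$ near $0$, use that $q_1$ is bounded.

On $\R_+^2\times\R^2_+$ we have $k_s(y^*-y')=k_s(y-y'^*)\leq k_s(y-y')$. So each of the three terms of $\mathsf K^2(y,y')$ containing a reflection is at most $Cs\tau^{-2}k_s(y^*-y')$. Since $s/\tau\leq\delta/\Lambda$, there is an absolute constant $C_0$ such that, pointwise,
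\[
\mathsf K^2\leq\frac{C_0\delta}\Lambda\,\mathsf K,\qquad\mathsf K\mathsf Q\leq\frac{C_0\delta}\Lambda\,\mathsf Q,\qquad\mathsf K1\leq\frac{C_0\delta}\Lambda .
\]
By \eqref{eq.g} and \eqref{eq.step1}, $|\phi|\leq\Phi+C_1\Lambda\mathsf K|\phi|$, where $C_1$ does not depend on $\delta$ and
\[
\Phi=C\,\mathsf Q|\phi|+C\,\mathsf K\big(\chi|f|+|\nabla\chi||\psi|\big).
\]
Fix $\delta$ with $C_0C_1\delta\leq\frac12$. Then $C_1\Lambda\mathsf K\Phi\leq\Phi/2$. Since $\phi$ is bounded, iteration gives $|\phi|\leq2\Phi$. On the support of $\nabla\chi$ we have $|x-y|\geq s/2$, so
\[
\mathsf K(x,y)|\nabla\chi(y)|\leq Cs^{-1}k_s(x-y)\leq Cq_s(x-y).
\]
Evaluating $|\phi|\leq2\Phi$ at $x$ proves \eqref{eq.local}.
\end{proof}

By \eqref{eq.scales}, for all $x,y'\in\R^2_+$,
\begin{equation}\label{eq.KQ}
\int Q_x\leq C,\qquad\int\frac{Q_x(y)}{|y-y'|}\dd y\leq C\Lambda w(x),\qquad K_x(y')\leq\frac{Cw(x)}{|x-y'|}.
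\end{equation}

\subsection{Averages of the resolvent}
We shall use the following identity twice. If $(\D_\gamma-\bar z)\phi=g+h$ and $(\D_\gamma-z)\phi'=g'+h'$, then
\begin{equation}\label{eq.id}
\langle g,R(z)g'\rangle=\langle g,\phi'\rangle-\langle\phi,h'\rangle+\langle h,R(z)h'\rangle .
\end{equation}

\begin{lemma}\label{lem.av}
If $|g|\leq Q_x$ and $|g'|\leq Q_{x'}$, then
\[
|\langle g,R(z)g'\rangle|\leq C\,\mathcal N(x,x'),\qquad\text{where}\quad\mathcal N(x,x')=\frac{\Lambda w(x)w(x')}{\min(1,|v|)}\,e^{-|v|r}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\max(1,|v|)\leq\Lambda$ and $\zeta=u+i\mu\sign v$. Then $|\zeta|\geq1$, and $\jp\zeta$ is comparable to $\Lambda$. Proposition \ref{prop.free}(i), \eqref{eq.scales} and \eqref{eq.KQ} give, for all $x$ and $x'$,
\begin{equation}\label{eq.freeav}
\iint Q_x(y)\,|G^0(y,y';\zeta)|\,Q_{x'}(y')\dd y\dd y'\leq C\Lambda w(x)w(x').
\end{equation}
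Put $\psi'=(\D^0_\gamma-\zeta)^{-1}e^{-i\varphi_{x'}}g'$. By \eqref{eq.freeav} with $x=x'$,
\[
\mu\|\psi'\|^2=|\Im\langle e^{-i\varphi_{x'}}g',\psi'\rangle|\leq C\Lambda w(x')^2 .
\]
Let $\chi$ equal $1$ for $|y-x'|\leq1/\mu$ and vanish for $|y-x'|\geq2/\mu$, with $|\nabla\chi|\leq C\mu$. Set $\phi'=\chi e^{i\varphi_{x'}}\psi'$. By \eqref{eq.gauge} and $|\zeta-z|\leq1$, we have $(\D_\gamma-z)\phi'=g'+h'$ with $|h'|\leq C\mu|\psi'|$. Both $\phi'$ and $h'$ vanish outside $U(x',2/\mu)$, and
\[
\|\phi'\|\leq C(\Lambda/\mu)^{1/2}w(x'),\qquad\|h'\|\leq C(\Lambda\mu)^{1/2}w(x').
\]
Construct $\phi$ and $h$ in the same way from $x$, $g$ and $\bar z$.

The first two terms on the right of \eqref{eq.id} are at most $C\Lambda w(x)w(x')$. They vanish unless $r\leq4/\mu$, in which case $e^{-|v|r}\geq e^{-4}$. By Lemma \ref{lem.fps}, the third term is at most $C\Lambda w(x)w(x')\mu|v|^{-1}e^{-|v|r}$. Finally, $\mu/|v|=1/\min(1,|v|)$.
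\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\noindent\textbf{Existence and size of the kernel.}
Let $f\in L^2\cap L^\infty$. By Lemma \ref{lem.local} and duality,
\begin{equation}\label{eq.dual}
|R(z)f(x)|\leq C\int K_x|f|+C\sup_{|g|\leq Q_x}\int|R(\bar z)g|\,|f| .
\end{equation}
The last term is at most $C\|Q_x\|_2\|f\|_2/|v|$. Hence, for each $x$, the functional $f\mapsto R(z)f(x)$ is given by integration against some $G(x,\cdot\,;z)\in L^1+L^2$.

Now apply Lemma \ref{lem.local} at $x'$ to $R(\bar z)g$:
\[
|R(\bar z)g(x')|\leq C\int K_{x'}Q_x+C\sup_{|g'|\leq Q_{x'}}|\langle g,R(z)g'\rangle| .
\]
The first term vanishes unless $r\leq2/\Lambda$, and it is at most $C\Lambda w(x)w(x')$ by \eqref{eq.KQ}. Together with Lemma \ref{lem.av}, this gives $|R(\bar z)g(x')|\leq C\mathcal N(x,x')$. Since $f$ is arbitrary, \eqref{eq.dual} implies
\[
|G(x,x';z)|\leq CK_x(x')+C\mathcal N(x,x')\qquad\text{for a.e. }x'.
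\]
The function $K_x(x')$ vanishes for $r\geq1/\Lambda$. It is at most $2/r$ if $\Lambda x_2\geq\gamma$. Otherwise $\tau(1+\rho/s)\geq\gamma+\Lambda\rho$, so it is at most $r^{-1}+\rho^{-1}(\gamma+\Lambda\rho)^{-1}$. This proves \eqref{eq.main} for every $x$ and almost every $x'$.

\smallskip\noindent\textbf{Continuity.}
Let $X,X'$ be disjoint discs of radius at most $1$ in $\R^2_+$, and let $\frac18X$, $\frac18X'$ be the concentric discs with one eighth of the radius. By Lemma \ref{lem.reg}, solutions $\psi\in L^2(X)$ of $(\D_\gamma-z)\psi=0$ satisfy $\psi_j(x)=\langle b_{x,j},\psi\rangle$ for $x\in\frac18X$, with a continuous map $x\mapsto b_{x,j}\in L^2(X)$. Define $b'_{x',k}$ in the same way from $X'$ and $\bar z$.

If $f$ is supported in $\frac18X'$, then $R(z)f$ is a solution in $X$, and $R(\bar z)b_{x,j}$ is a solution in $X'$. Therefore
\[
(R(z)f)_j(x)=\langle R(\bar z)b_{x,j},f\rangle=\sum_k\int\langle b_{x,j},R(z)b'_{x',k}\rangle f_k(x')\dd x' .
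\]
These continuous local kernels agree on overlaps and define a continuous version of $G$ off the diagonal. For this version, \eqref{eq.main} holds for all $x\neq x'$. Estimate \eqref{eq.nonzz} follows from $w\leq2/\nu$.\qed

\subsection{Proof of Theorem \ref{thm.rough}}\label{sec.rough}
For constant $\gamma$, rescaling the components relates the boundary condition to the infinite mass one, as in \cite{BFSV}. For variable $\gamma$ we rescale by an outer function \cite{Ga}.

Let $\Theta$ be holomorphic in $\R^2_+$, with $\ln|\Theta|^2$ equal to the Poisson integral of $\ln\gamma$. Then $\nu\leq|\Theta|^2\leq\nu^{-1}$. By Fatou's theorem, $\Theta$ has vertical limits almost everywhere on the edge, where $|\Theta|^2=\gamma$. Put $\mathsf T=\operatorname{diag}(\Theta,1/\bar\Theta)$. Since $\bar\partial\Theta=0$,
\[
\mathsf T^*\,\sigma\cdot(-i\nabla-\A)\,\mathsf T=\sigma\cdot(-i\nabla-\A).
\]
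We define $\D_\gamma=\mathsf T^*(\D_1-W)\mathsf T+W$ on $\mathsf T^{-1}\Dom\D_1$. It is self-adjoint because $\mathsf T$ is bounded with bounded inverse, and it acts as $\sigma\cdot(-i\nabla-\A)+W$. The elements of its domain have vertical limits almost everywhere, and these satisfy $\psi_2=\gamma\psi_1$. If $\gamma\in C_b^2(\R)$, then $\Theta$ is Lipschitz and this is the usual $H^1$ realization.

If $(\D_\gamma-z)\psi=f$, then
\[
|\sigma\cdot(-i\nabla-\A)\mathsf T\psi|\leq\nu^{-1/2}|f|+\nu^{-1}(|z|+M)|\mathsf T\psi| .
\]
The proof of Lemma \ref{lem.local} uses the equation only through \eqref{eq.g}, so it applies to $\mathsf T\psi$ with boundary parameter $1$. Thus \eqref{eq.local} holds for $\psi$, with $\tau=1$, with $s$ comparable to $1/\Lambda$, and with constants depending on $\nu$ and $M$.

Lemma \ref{lem.fps} still holds, because $\mathsf T$ commutes with scalar multipliers. As $\|Q_x\|_2\leq C\Lambda$, it gives Lemma \ref{lem.av} with $\mathcal N=\Lambda^2|v|^{-1}e^{-|v|r}$. The argument of Section \ref{sec.proof} now applies without change.\qed

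\section{Functions of edge and bulk operators}\label{sec.functions}

By Lemma \ref{lem.reg}, $(R(i)^2f)_j(x)=\langle a_{x,j},f\rangle$ for some $a_{x,j}\in L^2$. Moreover, with $t=\min(1,x_2)$,
\begin{equation}\label{eq.aHolder}
\|a_{y,j}\|\leq Ct^{-3},\qquad\|a_{y,j}-a_{x,j}\|\leq Ct^{-3}|y-x|^{1/2}\qquad\text{for }|y-x|<t/8 .
\end{equation}
In \eqref{eq.aHolder} the constant also depends on $\sup_{U(x,1)}|\A|$, but not on $\gamma$.

\begin{lemma}\label{lem.a}
We have $\|a_{x,j}\|\leq Cw_0(x)$.
\end{lemma}

\begin{proof}
Take $z=i$, and let $s(y)$ be the scale attached to $y$, with $s=s(x)$. By \eqref{eq.scales}, $s(y)\geq s/C$ on $U(x,\ell)$. For such $y$ we have $\|Q_y\|_2\leq C/s$ and
\[
K_y(y')\leq2s(y)^{-1}k_{s(y)}(y-y')\leq Cs^{-3/4}|y-y'|^{-5/4}.
\]
Let $f\in L^2\cap L^\infty$. Apply Lemma \ref{lem.local} to $R(i)^2f$ at $x$, and to $R(i)f$ at each $y\in U(x,\ell)$. Since $K_x\leq2s^{-1}k_s(x-\cdot)$, we get
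\[
|R(i)^2f(x)|\leq Cs^{-7/4}\big(k_s*|\cdot|^{-5/4}*|f|\big)(x)+Cs^{-1}\|f\|_2 .
\]
The function $k_1*|\cdot|^{-5/4}$ is $O(|y|^{-1/4})$ at the origin and $O(|y|^{-5/4})$ at infinity, so it belongs to $L^2$. By scaling, $\|k_s*|\cdot|^{-5/4}\|_2=Cs^{3/4}$. Hence $\|a_{x,j}\|\leq C/s\leq Cw_0(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.F}]
Put $F_1(\lambda)=\jp\lambda^4F(\lambda)$, so that $F(\D_\gamma)=R(i)^2F_1(\D_\gamma)(R(i)^2)^*$. As in \cite[Lemma B.7.8]{Si}, this operator has the continuous kernel
\begin{equation}\label{eq.Fkernel}
F(\D_\gamma)_{jk}(x,x')=\langle a_{x,j},F_1(\D_\gamma)a_{x',k}\rangle .
\end{equation}
By Lemma \ref{lem.a}, it is bounded by $Cw_0(x)w_0(x')\|F_1\|_\infty$. The same proof works for $\mathrm D$, with $\tau=1$, $\ell=1/\Lambda$ and no weights.

For $l\geq1$, let $F^l$ be obtained by smoothly cutting off the Fourier transform of $F$ to $[-l,l]$, without changing it on $[-l/2,l/2]$. Then $\sup_\lambda\jp\lambda^4|F-F^l|\leq C_ml^{-m}$. By Lemma \ref{lem.fps},
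\[
F^l(\D_\gamma)(x,x')=0\quad\text{if }r>l,\qquad F^l(\D_\gamma)(x,x)=F^l(\mathrm D)(x,x)\quad\text{if }x_2>l+1 .
\]
Taking $l=r/2$ when $r\geq2$, and $l=x_2/2$ when $x_2\geq4$, proves (i) and (ii).

For the last claim, let $\psi$ be a weak limit point of $\psi^\gamma=(\D_\gamma-z)^{-1}f$ as $\gamma\downarrow0$. It solves the same differential equation. For $\chi\in C_c^\infty(\R^2)$, the functions $\Psi$ attached to $\chi\psi^\gamma$ in Lemma \ref{lem.sa}(iii) are bounded in $H^1(\R^2)$, and they tend to $0$ in $L^2(\R^2_+)$. Hence $\chi\psi_2\in H^1_0$, so $\psi=(\D_0-z)^{-1}f$.

The resolvents thus converge weakly. They converge strongly because $v\|\psi^\gamma\|^2=\Im\langle f,\psi^\gamma\rangle$. So $F(\D_\gamma)\to F(\D_0)$ strongly. The kernels are locally equicontinuous by \eqref{eq.aHolder} and \eqref{eq.Fkernel}, so they converge pointwise.
\end{proof}

\section{The edge current in the zigzag cases}\label{sec.current}

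We work in the setting of Section \ref{sec.bec}, and constants may now depend on $F$ and $\alpha$. We use the Helffer--Sj\"ostrand formula \cite{Da} and its derivative,
\begin{equation}\label{eq.HS}
F(H)=\frac1\pi\int\bar\partial\widetilde F(z)\,(H-z)^{-1}\dd u\dd v,\qquad
F'(H)=-\frac1\pi\int\bar\partial\widetilde F(z)\,\partial_z(H-z)^{-1}\dd u\dd v .
\end{equation}
Here $\widetilde F$ has compact support in $\{|v|\leq1\}$ and $\bar\partial\widetilde F=O(|v|^N)$, with $N$ as large as needed. For $0<|v|\leq1$, the symbol $\lesssim$ denotes an inequality up to a constant times a fixed power of $\jp u/|v|$.

For a real constant $E$ with $|E|\leq M$, let $j_\gamma^E(t)$ be the current density of the free operator $\D_\gamma^0+E$ at height $x_2=t$. The corresponding bulk density vanishes, since it is the integral of an odd function of the momentum. We also have $F'(\mathrm D)=0$. So Theorem \ref{thm.F}(ii) gives, uniformly in $\gamma$,
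\begin{equation}\label{eq.tail}
|j_\gamma(a,t)|+|j_\gamma^E(t)|\leq Ct^{-2}\qquad\text{for }t\geq\tfrac12 .
\end{equation}

\subsection{The free current}

\begin{lemma}\label{lem.freecurrent}
The function $j_0^E$ is bounded, uniformly in $E$. For $0<\gamma\leq1$, the function $j_\gamma^E$ is integrable and
\[
\int_0^\infty\big(j_\gamma^E-j_0^E\big)(t)\dd t=-\frac{F(E)}{2\pi}.
\]
\end{lemma}

\begin{proof}
After translating $F$, we may take $E=0$. Since $p^2-z^2=2p\kappa$ and $\xi/\kappa$ is odd, \eqref{eq.Ge} gives
\[
\tr\big(\sigma_1G^{\rm e}(x,x;z)\big)=-\frac1{2\pi}\int_\R e^{-2\kappa t}\dd\xi+\frac1\pi\int_\R e^{-2\kappa t}\frac{\gamma p}{\gamma p-z}\dd\xi .
\]
We insert this in the second formula of \eqref{eq.HS}. The first term produces $j_0^E$. Since $\partial_z\kappa=-z/\kappa$, its $z$-derivative is $\lesssim1$ by \eqref{eq.lower}, which proves the first claim.

The second term produces $j_\gamma^E-j^E_0$. We have
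\[
\partial_z\frac{\gamma p}{\gamma p-z}=\frac{\gamma(p+z^2/\kappa)}{(\gamma p-z)^2}.
\]
For $|\xi|\geq2|z|$, the modulus of $p$ is comparable to $\xi$ if $\xi>0$, and to $|z|^2/|\xi|$ if $\xi<0$. By \eqref{eq.lower}, for fixed $\gamma>0$, the $z$-derivative of the integrand is therefore $\lesssim\jp\xi^{-1}(1+t)e^{-2t\Re\kappa}$. The integral of this bound over $t$ and $\xi$ is $\lesssim1$, so Fubini's theorem applies. Using $\partial_\xi p=p/\kappa$, we find
\begin{align*}
\frac1\pi\int_\R\int_0^\infty\partial_z\Big(\frac{e^{-2\kappa t}\,\gamma p}{\gamma p-z}\Big)\dd t\dd\xi
&=\frac1{2\pi}\int_\R\partial_z\Big(\frac{\partial_\xi(\gamma p-z)}{\gamma p-z}\Big)\dd\xi\\
&=\frac1{2\pi}\Big[\frac{-\gamma z/\kappa-1}{\gamma p-z}\Big]_{\xi=-\infty}^{\xi=+\infty}=-\frac1{2\pi z}.
\end{align*}
The result follows from the first formula of \eqref{eq.HS} with $H=0$.
\end{proof}

\subsection{Freezing the potential at the edge}

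\begin{lemma}\label{lem.freeze}
Let $x^0=(a,0)$ and assume $|W_{11}(y)-E|\leq L|y-x^0|^\alpha$ almost everywhere, with $0<\alpha\leq\frac12$. Then, for $0\leq\gamma\leq1$ and $0<t\leq\frac12$,
\[
|j_\gamma(a,t)-j_\gamma^E(t)|\leq C(1+L)\,t^{\alpha-1}|\ln t|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $x=(a,t)$ and $H=\D_\gamma^0+E$, and let $\mathbf e_1,\mathbf e_2$ be the canonical basis of $\C^2$. Let $g$ be the indicator function of $U(x,t^{12})$, normalized in $L^1$. By \eqref{eq.aHolder} and \eqref{eq.Fkernel},
\[
j_\gamma(x)=2\Re F'(\D_\gamma)_{21}(x,x)=2\Re\langle g\mathbf e_2,F'(\D_\gamma)g\mathbf e_1\rangle+O(1),
\]
and likewise for $H$. By the Helffer--Sj\"ostrand formula for $F'$, it suffices to prove
\begin{equation}\label{eq.goal}
\big|\big\langle g\mathbf e_2,\big(R(z)-(H-z)^{-1}\big)g\mathbf e_1\big\rangle\big|\lesssim(1+L)\,t^{\alpha-1}|\ln t|^{1/2}.
\end{equation}

Let $\chi$ equal $1$ on $U(x^0,1)$ and vanish outside $U=U(x^0,2)$. Put
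\[
\phi'=\chi(H-z)^{-1}g\mathbf e_1,\qquad\phi=\chi(H-\bar z)^{-1}g\mathbf e_2 .
\]
Then $(\D_\gamma-z)\phi'=g\mathbf e_1+h'$ and $(\D_\gamma-\bar z)\phi=g\mathbf e_2+h$, where
\[
h'=Y(H-z)^{-1}g\mathbf e_1,\qquad h=Y(H-\bar z)^{-1}g\mathbf e_2,\qquad Y=\chi(W-E-\sigma\cdot\A)-i\sigma\cdot\nabla\chi .
\]
By \eqref{eq.id}, the left side of \eqref{eq.goal} equals $|\langle R(\bar z)h-\phi,h'\rangle|$.

For $y\in U$, write $d=|y-x|+t^{12}$ and $\rho=|y-x^*|\geq\max(t,|y-x^0|)$. The matrix $Y$ is bounded. As $\sigma_1$ and $\sigma_2$ are off-diagonal, $|Y_{11}|\leq L\rho^\alpha$. Proposition \ref{prop.free}(ii) gives
\[
|\phi|+|h|\lesssim d^{-1},\qquad|\phi_2|\lesssim d^{-1/2}+\gamma/\rho ,
\]
as well as a decomposition $h'=h''+\eta\,\mathbf e_2$, supported in $\overline U$, with
\[
|h''|\lesssim d^{-1}+L\rho^{\alpha-2},\qquad|\eta|\lesssim\frac1{\rho(\gamma+\rho)}.
\]
Consequently,
\[
\|\phi\|_2+\|h\|_2\lesssim|\ln t|^{1/2},\qquad\|h''\|_2\lesssim(1+L)t^{\alpha-1},\qquad\|\eta\|_{4/3}\lesssim t^{-1/2}.
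\]
The contribution of $h''$ obeys \eqref{eq.goal} by the Cauchy--Schwarz inequality. For $\eta$, we first have
\[
\int|\phi_2||\eta|\lesssim\|d^{-1/2}\|_{L^4(U)}\,t^{-1/2}+\int_U\rho^{-2}\lesssim t^{-1/2}|\ln t|^{1/2}.
\]
Finally, Lemma \ref{lem.sa}(iii) and the Sobolev embedding give $\|(R(\bar z)h)_2\|_{L^4(U)}\lesssim\|h\|_2$, uniformly in $\gamma$. So the remaining term is also $\lesssim t^{-1/2}|\ln t|^{1/2}$. Since $\alpha\leq\frac12$, this proves \eqref{eq.goal}.
\end{proof}

\subsection{Deformations of the potential}
We use the classical description of the edge conductance as a winding number; see, for instance, \cite{KSB}.

\begin{lemma}\label{lem.deform}
Fix $W^\infty$. If $0<\gamma<\infty$, then $\mathcal I_\gamma$ does not depend on $W$. If $\gamma=0$, the same holds among the potentials satisfying the hypothesis of Theorem \ref{thm.bec}(ii) with given $h\leq1$ and $J$. In both cases the integral in \eqref{eq.cond} converges absolutely.
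\end{lemma}

\begin{proof}
The Bloch decomposition in $x_1$ gives operators $H(\xi)=H(0)+\xi\sigma_1$ on $(\R/\Z)\times\R_+$, with $H(\xi+2\pi)$ unitarily equivalent to $H(\xi)$. We claim that they have no essential spectrum in $\Delta$.

Suppose that $\psi^n$ is a normalized, weakly null Weyl sequence at $\lambda\in\Delta$. By Rellich's theorem, it tends to $0$ in $L^2$ on compact subsets of the open half-cylinder. Its smooth truncation to $\{x_2>1\}$ is thus an approximate solution for the fiber of $\mathrm D$. The spectrum of that fiber lies in that of $\mathrm D$, by continuity in $\xi$, so the truncation tends to $0$. The sequence therefore concentrates at the edge. For $0<\gamma<\infty$, this contradicts the $H^1$ bound up to the edge.

For $\gamma=0$, we may truncate $\psi^n$ to $\{x_2<h\}$. Then $\psi_2^n$ is bounded in $H_0^1$ and tends to $0$ in $L^2$, while $\|\psi_1^n\|\to1$. The off-diagonal entries of $H(\xi)$ are adjoint to each other, so
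\[
\Re\langle\sigma_3\psi^n,(H(\xi)-\lambda)\psi^n\rangle=\langle\psi_1^n,(W_{11}-\lambda)\psi^n_1\rangle-\langle\psi_2^n,(W_{22}-\lambda)\psi_2^n\rangle .
\]
The left side tends to $0$. The right side does not, because $J$ is a compact interval that does not contain $\lambda$. This proves the claim, and the same proof applies to a slightly larger set $\Delta'$.

Choose a real $F_2\in C_c^\infty(\Delta')$ equal to $1$ on $\Delta$. The operators $F'(H(\xi))$ and $F_2(H(\xi))$ have uniformly bounded rank. Hence $F'(\D_\gamma)$ and $F_2(\D_\gamma)$, multiplied by $\1_{[0,1]\times\R_+}$, are Hilbert--Schmidt. The factorization $F'=F_2F'$ gives absolute convergence and
\[
\mathcal I_\gamma=-\int_0^{2\pi}\operatorname{Tr}\big(\sigma_1F'(H(\xi))\big)\dd\xi .
\]
By the Feynman--Hellmann formula, this is minus the winding number of the loop
\[
\xi\mapsto\prod_ne^{2\pi iF(\lambda_n(\xi))},
\]
where $\lambda_n(\xi)$ are the eigenvalues of $H(\xi)$ in $\Delta$. Since $F$ is integer-valued outside the interior of $\Delta$, the loop depends continuously on $W\in L^\infty$. Both classes of potentials are convex, so the winding number is constant on each.
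\end{proof}

\subsection{Proof of Theorem \ref{thm.bec}}
By \eqref{eq.known} and Lemma \ref{lem.deform}, $\mathcal I_\gamma=\mathrm{Ch}(\Pi)$ for all $0<\gamma<\infty$.

Assume \eqref{eq.holder} for $V=W_{11}$, and put $\mathcal R_\gamma(a,t)=j_\gamma(a,t)-j_\gamma^{E(a)}(t)$. By Lemma \ref{lem.freeze} and \eqref{eq.tail}, the functions $\mathcal R_\gamma$, $0\leq\gamma\leq1$, have a common integrable majorant on $[0,1]\times\R_+$. Since $j_0^E$ is bounded and satisfies \eqref{eq.tail}, $j_0$ is integrable. Lemma \ref{lem.freecurrent} gives, for $0<\gamma\leq1$,
\[
\mathrm{Ch}(\Pi)-\mathcal I_0=\int_0^1F(E(a))\dd a-2\pi\int_{[0,1]\times\R_+}(\mathcal R_\gamma-\mathcal R_0).
\]
By Theorem \ref{thm.F}, $\mathcal R_\gamma\to\mathcal R_0$ pointwise as $\gamma\downarrow0$. Dominated convergence proves (i) for $\gamma=0$.

For (ii), Lemma \ref{lem.deform} allows us to replace $W_{11}$ by a constant $E\in J$ on the strip, and then (i) applies.

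For $\gamma=\infty$ we use the conjugation of Lemma \ref{lem.sa}(ii) and the function $F(-\,\cdot)$. This changes the sign of the current density and turns $W_{22}$ into $-W_{11}$. The case already proved then gives $\mathcal I_\infty-\mathcal I_1=\int_0^1F(E(a))\dd a$, and likewise in (ii).\qed

\section{Optimality of the estimates}\label{sec.sharp}

\subsection{Proof of Proposition \ref{prop.sharp}(i) and (ii)}
By \eqref{eq.Ge}, $G^{\rm e}\to0$ as $T\to\infty$. For $z=iv$ and $vr\to\infty$, the size of $G^{\rm b}$ is comparable to $(v/r)^{1/2}e^{-vr}$. So the rate is optimal. For $S=T\to0$, rescaling $\xi$ by $T$ in \eqref{eq.Ge} and using dominated convergence, we get
\[
G^{\rm e}_{11}\sim\frac1{2\pi\gamma(T-iS)}\quad(\gamma>0),\qquad G_{11}^{\rm e}\sim-\frac1{\pi z(T-iS)^2}\quad(\gamma=0).
\]
Since $G_{11}^{\rm b}=O(r^{-1/2})$, this proves (i).

In (ii) we have $\tan\theta=u/2$, so the pole is crossed. The exponent in \eqref{eq.res} has real part at least $-3/2$, whence $|G_{11}^{\rm res}|\geq cu\gamma^{-2}$. By \eqref{eq.GGamma}, $|G_{11}^\Gamma|+|G_{11}^{\rm b}|\leq Cu$. It remains to take $\gamma_0$ small.\qed

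\subsection{Proof of Proposition \ref{prop.sharp}(iii)}
We build two resonators joined by a long channel. We first prescribe the density and the current of a solution, and then read off the potential. Constants depend only on $b$. Let $n\geq2$ and $v=\varepsilon/n$, where $\varepsilon\in(0,1)$ is fixed below. Put
\[
N(t)=e^{-|t|}+e^{-|t-n|}+\frac1n\,e^{-\operatorname{dist}(t,[0,n])},\qquad N_0=\frac{\|N\|_1}2\,\1_{[-1,1]},\qquad P(t)=\int_{-\infty}^t(N_0-N).
\]
Then $\|N\|_1\leq6$ and $|N'|+|P'|\leq CN$. Also $|P|\leq CnN$, because $N\geq1/(en)$ on $[-1,n]$ and $|P|=N$ elsewhere.

Let $g(t)=e^{-bt^2}$ and $H(t)=\int_{-\infty}^t(\sqrt2g^2-g)$. The integrand has total integral zero, so $|H(t)|\leq Cg(t)/\jp t$. On $\R^2$, define
\[
\varrho=N(x_1)g(x_2),\qquad\mathbf j=2v\big(\sqrt2P(x_1)g(x_2)^2,\ N(x_1)H(x_2)\big).
\]
A direct computation gives
\begin{equation}\label{eq.continuity}
\tfrac12\operatorname{div}\mathbf j+v\varrho=\sqrt2\,v\,N_0(x_1)g(x_2)^2 .
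\end{equation}
The function $\omega=(\mathbf j_1+i\mathbf j_2)/\varrho$ satisfies $|\omega|\leq C\varepsilon/\jp{x_2}$ and $|\nabla\omega|\leq C$. Fix $\varepsilon$ so that $|\omega|\leq\frac12$, and set
\[
\psi=\sqrt\varrho\,\Big(\lambda,\frac\omega{2\lambda}\Big)^\top,\qquad\lambda=\Big(\frac{1+\sqrt{1-|\omega|^2}}2\Big)^{1/2},\qquad f=-i\,\frac{\sqrt2\,vN_0(x_1)g(x_2)^2}\varrho\,\psi .
\]
Then $|\psi|^2=\varrho$ and $\langle\psi,\sigma\psi\rangle_{\C^2}=\mathbf j$. Moreover $\|f\|_1\leq Cv$.

Let $\Xi=f-(\sigma\cdot(-i\nabla-\A)-iv)\psi$. We have $|\Xi|\leq C|\psi|$, because $(\partial_2+bx_2)\sqrt g=0$ and $|x_2\psi_2|\leq C|\psi|$. Since $\Im\langle\psi,\sigma\cdot(-i\nabla-\A)\psi\rangle_{\C^2}=-\frac12\operatorname{div}\mathbf j$, identity \eqref{eq.continuity} says that $\langle\psi,\Xi\rangle_{\C^2}$ is real. Hence
\[
W_n=\varrho^{-1}\big(\Xi\psi^\dagger+\psi\,\Xi^\dagger-\langle\psi,\Xi\rangle_{\C^2}\big)
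\]
is Hermitian, is bounded uniformly in $n$, and satisfies $W_n\psi=\Xi$.

Let $\chi(x_2)$ equal $1$ for $|x_2|\leq n$ and $0$ for $|x_2|\geq n+1$, with $|\chi'|\leq2$. Then
\[
\big(\sigma\cdot(-i\nabla-\A)+W_n-iv\big)\chi\psi=\tilde f:=\chi f-i\chi'\sigma_2\psi ,
\]
and $\|\tilde f\|_1\leq Cv+C\sqrt n\,e^{-bn^2/2}\leq Cv$. The support of $\tilde f$ is at distance at least $n-1$ from the point $x=(n,0)$, where $|\psi(x)|\geq1$.

By magnetic translations, we move these configurations, for $n=2,3,\dots$, into disjoint horizontal strips of $\{x_2>1\}$. Let $W$ be the translate of $W_n$ on the $n$-th strip and $0$ elsewhere. The translate of $\chi\psi$ lies in $\Dom\D_\gamma$ for every $\gamma$. At the translate of $x$ we obtain
\[
1\leq\Big|\int G(x,x';iv)\tilde f(x')\dd x'\Big|\leq Cv\sup_{|x-x'|\geq n-1}|G(x,x';iv)| .
\]
This is the claim, with $v_n=\varepsilon/n$.\qed

\appendix

\section{Three standard lemmas}

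\begin{lemma}[Domains and symmetries]\label{lem.sa}
{\rm(i)} The operator $\D_\gamma$ is self-adjoint. Bounded Lipschitz functions $\chi$ preserve its domain, and $[\D_\gamma,\chi]=-i\sigma\cdot\nabla\chi$.

\noindent{\rm(ii)} The maps $\psi\mapsto\sigma_3\psi$ and $\psi\mapsto\sigma_1\bar\psi$ conjugate $\D_\gamma$ to minus the operator with data $(-\gamma,\A,-\sigma_3W\sigma_3)$ and $(\gamma^{-1},-\A,-\sigma_1\overline W\sigma_1)$, respectively.

\noindent{\rm(iii)} Let $0\leq\gamma\leq1$ and $\phi\in\Dom\D_\gamma^0$. The function $\Psi$ equal to $\gamma\phi_1(y)$ for $y_2>0$ and to $\phi_2(y^*)$ for $y_2<0$ belongs to $H^1(\R^2)$, and $\|\nabla\Psi\|\leq\|\D_\gamma^0\phi\|$.
\end{lemma}

\begin{proof}
Part (ii) is a direct computation. In (iii) the two traces agree, and $\|\nabla\Psi\|=2\|\bar\partial\Psi\|\leq\|\D_\gamma^0\phi\|$.

For $\gamma=1$, the unitary map $\phi\mapsto\Psi$ turns $\D_1^0$ into $\Psi\mapsto-2i(\bar\partial\Psi)(y^*)$, which is self-adjoint on $H^1(\R^2)$. For $0<\gamma<\infty$ we have $\D_\gamma^0=\mathsf T\D_1^0\mathsf T$ with $\mathsf T=\operatorname{diag}(\gamma^{1/2},\gamma^{-1/2})$. For $\gamma=0$, the two off-diagonal entries are closed and adjoint to each other, as in \cite{Sch}. With (ii), every $\D^0_\gamma$ is self-adjoint.

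The assertion on multipliers follows from the Leibniz rule. Cutting off at large distances then shows that compactly supported elements form a core of $\D_\gamma$, so $\D_\gamma$ is symmetric. Let $\psi\in\Dom\D_\gamma^*$ and $\chi\in C_c^\infty(\R^2)$. Testing against $\bar\chi\phi$ with $\phi\in\Dom\D_\gamma^0$ shows that $\chi\psi\in\Dom(\D_\gamma^0)^*=\Dom\D^0_\gamma$. Hence $\psi\in\Dom\D_\gamma$.
\end{proof}

The next lemma is the finite propagation speed argument of \cite{Ch,CGT}. It gives a Combes--Thomas bound with no loss in the rate.

\begin{lemma}[Finite propagation speed]\label{lem.fps}
Let $X,Y\subset\R^2_+$ be measurable sets at distance $d$. Then $\1_Xe^{-it\D_\gamma}\1_Y=0$ for $|t|<d$, and
\[
\|\1_X(\D_\gamma-z)^{-1}\1_Y\|\leq|v|^{-1}e^{-|v|d}.
\]
The same holds for $\mathrm D$. If $\psi$ has compact support in $\{x_2>1+|t|\}$, then $e^{-it\D_\gamma}\psi=e^{-it\mathrm D}\psi$.
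\end{lemma}

\begin{proof}
Let $\Phi=\min(\operatorname{dist}(\cdot,Y),d)$, $a>0$ and $\psi\in\Dom\D_\gamma$, and put $\psi_t=e^{-it\D_\gamma}\psi$. The commutator formula gives
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|e^{a\Phi}\psi_t\|^2\Big|\leq2a\|e^{a\Phi}\psi_t\|^2 .
\]
Thus $\|\1_Xe^{-it\D_\gamma}\1_Y\|\leq e^{a(|t|-d)}$, and we let $a\to\infty$. For $v>0$, the resolvent bound follows from $(\D_\gamma-z)^{-1}=i\int_0^\infty e^{itz}e^{-it\D_\gamma}\dd t$. For $v<0$, take adjoints. For the last claim, we may take $\psi$ smooth. Its bulk evolution stays supported in $\{x_2>1\}$ up to time $t$, so it also solves the edge equation.
\end{proof}

\begin{lemma}[Interior regularity]\label{lem.reg}
Let $X$ be a disc of radius $t\leq1$, and let $\D$ denote the differential expression $\sigma\cdot(-i\nabla-\A)+W$. With a constant depending only on the sup norms of $\A$ and $W$ on $X$,
\[
\|\psi\|_{C^{1/2}(\frac18X)}\leq Ct^{-3}\big(\|\psi\|_{L^2(X)}+\|\D\psi\|_{L^2(X)}+\|\D^2\psi\|_{L^2(X)}\big).
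\]
\end{lemma}

\begin{proof}
For compactly supported $\phi$ we have $\|\nabla\phi\|_2=\|\sigma\cdot\nabla\phi\|_2$. A cutoff and the Sobolev embedding therefore bound $\psi$ and $\D\psi$ in $L^4(\frac12X)$ by $Ct^{-1}$ times the sum of norms on the right. With a second cutoff $\chi$, we bound $\sigma\cdot\nabla(\chi\psi)$ in $L^4$ at the cost of another factor $t^{-1}$. Finally, the Cauchy transform maps $L^4$ functions supported in a unit disc boundedly into $C^{1/2}$; see \cite[Chapter I]{Ve}.
\end{proof}

\end{document}
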